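\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\va}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\Og}{\Omega}

\begin{document}

\title{A short proof that random points give universal discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Temlyakov proved that independent random points discretize, with high probability, the $L_p$ norm, $1\le p\le 2$, of all $v$-sparse combinations of $N$ uniformly bounded functions that satisfy a lower Riesz inequality with constant $K$. We give a short proof of this theorem, in which the only quoted result is Hoeffding's inequality. The proof replaces nets in the uniform norm by randomized nets, which approximate a function at each single point with high probability. It also gives a stronger statement: $m\ge CKv\log(2N)\log^2(2Kv)$ points suffice, and the failure probability is at most $2\exp(-cm/(Kv))$.
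\end{abstract}

{\it MSC classification:} Primary 65J05; Secondary 41A46, 60E15, 65D30.

\section{Introduction}\label{I}

This paper concerns the theorem of Dai and Temlyakov \cite{DT2} on universal discretization of integral norms by random points. We begin by fixing the notation.

Let $(\Og,\mu)$ be a probability space, and let $\|\cdot\|_p$ be the norm of the complex space $L_p(\Og,\mu)$. We write $L_\infty(\Og)$ for the space of bounded measurable functions, with $\|f\|_\infty:=\sup_{x\in\Og}|f(x)|$. Logarithms are natural, and $|G|$ is the cardinality of a finite set $G$. Throughout, $\xi^1,\dots,\xi^m$ are independent random points of $\Og$ with distribution $\mu$.

We consider dictionaries $\D_N=\{\vi_j\}_{j=1}^N\subset L_\infty(\Og)$ such that
\begin{equation}\label{bdd}
\|\vi_j\|_\infty\le 1,\qquad j=1,\dots,N,
\end{equation}
and, for some $K\ge1$,
\begin{equation}\label{Riesz}
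\sum_{j=1}^N|a_j|^2\le K\Bigl\|\sum_{j=1}^Na_j\vi_j\Bigr\|_2^2,\qquad \forall (a_1,\dots,a_N)\in\CC^N.
\end{equation}
For an integer $1\le v\le N$, let $\Sigma_v(\D_N)$ be the set of all sums $\sum_j a_j\vi_j$ with at most $v$ nonzero coefficients.

\medskip
{\bf Universal discretization by random points.} Given $1\le p\le2$ and $0<\va\le\frac12$, how large must $m$ be for the inequalities
\begin{equation}\label{UD}
(1-\va)\|f\|_p^p\le\frac1m\sum_{j=1}^m|f(\xi^j)|^p\le(1+\va)\|f\|_p^p,\qquad\forall f\in\Sigma_v(\D_N),
\end{equation}
to hold with high probability? The main theorem of \cite{DT2} gives the following answer.

\medskip
{\bf Theorem A.} \cite[Theorem 1.1]{DT2} {\it Let $N\ge 2$, and let $\D_N$ satisfy \eqref{bdd} and \eqref{Riesz}. Let $1\le p\le2$ and $1\le v\le N$. If
\[
m\ge C_pKv\log N\cdot\log^2(2Kv)\cdot\bigl(\log(2Kv)+\log\log N\bigr),
\]
then \eqref{UD} holds for $\va=\frac12$ with probability at least $1-2\exp\bigl(-\frac{c_pm}{Kv\log^2(2Kv)}\bigr)$. Here $C_p,c_p>0$ depend only on $p$.}
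\medskip

The proof in \cite{DT2} has five parts. Entropy numbers for $p=2$ are estimated through greedy approximation in smooth Banach spaces. The estimate is transferred to $p<2$ as in \cite[Section 3]{DT1}. A multiscale argument derives discretization from a double integral of the entropy in the uniform norm. Since that entropy is controlled only under an additional Nikolskii inequality, a preliminary discretization theorem, quadratic in $v$, is used to replace $\Og$ by a finite set. Finally, the two rounds of sampling are coupled.

Dai, Kosov and Murasko \cite{DKM} later used generic chaining to show that, for fixed accuracy and confidence, the order
\begin{equation}\label{DKMbound}
Kv\log N\cdot\log v\cdot\log(Kv)\cdot\log\log(Kv)\qquad(v\ge4,\ K\ge16)
\end{equation}
is sufficient. More is known for $p=2$, where \eqref{UD} is a form of the restricted isometry property. Following Rudelson and Vershynin \cite{RV} and Bourgain \cite{Bour}, Haviv and Regev \cite{HR} obtained the order $v\log^2v\log N$ for bounded unitary matrices; see \cite{BDJR} for bounded Riesz systems. For Fourier and Hadamard matrices, Burstein, Iosevich and Krause \cite{BIK} recently removed one more factor $\log v$.

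Our purpose is to give an elementary proof of Theorem A in the whole range $1\le p\le2$. The proof yields the following stronger statement.

\begin{Theorem}\label{T1}
There are absolute constants $C,c>0$ with the following property. Let $\D_N$ satisfy \eqref{bdd} and \eqref{Riesz}, and let $1\le p\le2$, $1\le v\le N$ and $0<\va\le\frac12$. If
\begin{equation}\label{m}
m\ge C\va^{-p-2}Kv\log(2N)\log^2(Kv/\va),
\end{equation}
then \eqref{UD} holds with probability at least $1-2\exp\bigl(-\frac{c\va^2m}{Kv}\bigr)$.
\end{Theorem}

We comment on the statement and on the method.

\begin{Remark}\rm
Theorem \ref{T1} with $\va=\frac12$ contains Theorem A. Indeed, for $N\ge2$ we have $\log(2N)\le2\log N$, $\log(2Kv)\ge\log2$, and
\[
\log(2Kv)+\log\log N\ge\log2+\log\log2>0.3.
\]
Thus the factor $\log(2Kv)+\log\log N$ disappears from the number of points, and the factor $\log^2(2Kv)$ disappears from the probability. Remark \ref{R3} shows that the factor $\log\log(Kv)$ in \eqref{DKMbound} can also be removed. The dependence on $\va$, however, is better in \cite{DKM}.
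\end{Remark}

\begin{Remark}\rm
The uniform norm is used in \cite{DT2} because a net chosen before the sample has to approximate $f$ with respect to both $\mu$ and the empirical measure. We ask only for a {\it random} approximant that is close to $f$ at each fixed point with high probability. This property can be integrated against any measure, and it is exactly what Hoeffding's inequality provides. Hence the additional Nikolskii inequality, the preliminary discretization, the coupling and the greedy approximation theory are not needed. Moreover, we treat each level set of $|f|$ on its own, so the multiscale argument reduces to one union bound and a harmonic sum.
\end{Remark}

\begin{Remark}\rm
Several ingredients are borrowed. Approximation of a convex combination by a random average is Maurey's method \cite{Pi}. The closest earlier argument is that of Haviv and Regev \cite{HR} for $p=2$, which combines this method with level sets and allows small exceptional sets; see also \cite{Bour,BDJR}. Level sets are used for discretization in \cite{BLM,DT1,DT2}. Averaging a threshold event over the random approximant is the device behind the margin bound of Schapire, Freund, Bartlett and Lee \cite{SFBL}. The treatment of $p<2$ by recentering at dyadic scales comes from \cite{DPSTT} and \cite[Lemma 3.1]{DT1}; see also \cite{BLM}. What we add is the observation that recentering can be carried out directly on randomized nets (Theorem \ref{Tnet}), and that these nets are all that $L_p$ discretization requires (Theorem \ref{Tcond}).
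\end{Remark}

In Section \ref{X} we state a conditional theorem in terms of randomized nets, and we construct such nets for sparse functions. Section \ref{Z} combines the two results into Theorem \ref{T1}. The conditional theorem is proved in Section \ref{C}.

\section{A conditional theorem and randomized nets}\label{X}

A random element $g$ of a finite set $G$ is given by a probability distribution on $G$. We write $\PP'$ and $\EE'$ for probability and expectation with respect to such auxiliary distributions. They are finite sums and do not involve the points $\xi^j$.

\begin{Definition}
Let $W\subset L_\infty(\Og)$ be nonempty, and let $t,\da>0$. A finite set $G\subset L_\infty(\Og)$ is a {\rm randomized $(t,\da)$-net} for $W$ if for every $f\in W$ there is a random element $g$ of $G$ such that
\begin{equation}\label{net}
\PP'\bigl(|f(x)-g(x)|>t\bigr)\le\da,\qquad\forall x\in\Og.
\end{equation}
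\end{Definition}

The distribution of $g$ depends on $f$, but not on $x$.

\begin{Theorem}\label{Tcond}
Let $1\le p\le2$, $s\ge1$ and $0<\ga\le\frac1{32}$. Let $W\subset L_\infty(\Og)$ be a nonempty set such that $\|f\|_p=1$ and $\|f\|_\infty^p\le s$ for all $f\in W$. Put $M:=\lfloor s/\ga\rfloor$ and $t_k:=(k\ga)^{1/p}$. For $k=1,\dots,M$, let $G_k$ be a randomized $(\ga t_k,\ga/s)$-net for $W$. If
\begin{equation}\label{mcond}
m\ge\frac1\ga\sum_{k=1}^M\log(M|G_k|),
\end{equation}
then, with probability at least $1-2e^{-\ga^2m/s}$,
\[
\Bigl|\frac1m\sum_{j=1}^m|f(\xi^j)|^p-1\Bigr|\le16\ga,\qquad\forall f\in W.
\]
\end{Theorem}

The proof is given in Section \ref{C}. For the rest of this section, let $\D_N$ satisfy \eqref{bdd} and \eqref{Riesz}, let $1\le p\le2$, and put
\begin{equation}\label{W}
s:=Kv,\qquad W:=\{f\in\Sigma_v(\D_N):\ \|f\|_p=1\}.
\end{equation}
For $f=\sum_ja_j\vi_j\in W$, the Cauchy--Schwarz inequality gives
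\[
\|f\|_\infty^2\le\Bigl(\sum_j|a_j|\Bigr)^2\le s\|f\|_2^2\le s\|f\|_\infty^{2-p}.
\]
Therefore
\begin{equation}\label{sup}
\|f\|_\infty\le s^{1/p}\le s,\qquad\forall f\in W.
\end{equation}

We use Hoeffding's inequality \cite[Theorem 2]{Ho}: the average of $n$ independent random variables with values in $[-R,R]$ differs from its expectation by more than $u>0$ with probability at most $2e^{-nu^2/(2R^2)}$. Applying it to real and imaginary parts with $u=t/\sqrt2$, we obtain, for independent complex random variables with $|X_\ell|\le R$,
\begin{equation}\label{Hoef}
\PP'\Bigl(\Bigl|\frac1n\sum_{\ell=1}^n(X_\ell-\EE'X_\ell)\Bigr|>t\Bigr)\le4e^{-nt^2/(4R^2)}.
\end{equation}

\begin{Theorem}\label{Tnet}
Let $0<\da\le s^{-2}$ and $H:=514\,s\log(4N)\log(4/\da)$. For every $t\ge\da s^2$, the set $W$ in \eqref{W} has a randomized $(t,\da)$-net $G$ with
\[
\log|G|\le Ht^{-p}.
\]
\end{Theorem}

\begin{proof}
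If $t^p\ge s$, then $G=\{0\}$ works by \eqref{sup}. It is therefore enough to deduce the statement for $t$, where $t^p<s$, from the statement for $2t$. Let $G_0$ be a randomized $(2t,\da)$-net for $W$ with $\log|G_0|\le H(2t)^{-p}\le\frac12Ht^{-p}$.

Say that $f\in W$ is {\it close} to $g\in G_0$ if $\mu\{|f-g|>2t\}\le\da$. Integrating \eqref{net}, with $2t$ in place of $t$, against $\mu$ shows that every $f\in W$ is close to some $g\in G_0$. For each $g\in G_0$, select one function of $W$ that is close to $g$, if there is any. The selected functions form a set $W_0\subset W$ with $|W_0|\le|G_0|$.

Fix $f\in W$. Choose $f_0\in W_0$ so that $f$ and $f_0$ are close to the same element of $G_0$, and put $h:=f-f_0$. Then $\|h\|_p\le2$, $\|h\|_\infty\le2s$ and $\mu\{|h|>4t\}\le2\da$. Since $\da s^2\le\min\{1,t\}\le t^{2-p}$, we get
\[
\|h\|_2^2\le(4t)^{2-p}\|h\|_p^p+2\da\|h\|_\infty^2\le8t^{2-p}+8\da s^2\le16t^{2-p}.
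\]
The expansion $h=\sum_ja_j\vi_j$ has at most $2v$ nonzero coefficients. By the Cauchy--Schwarz inequality and \eqref{Riesz},
\[
\sum_j\bigl(|\operatorname{Re}a_j|+|\operatorname{Im}a_j|\bigr)\le2\sqrt s\,\|h\|_2\le8\sqrt s\,t^{1-p/2}=:R.
\]
Hence $h$ lies in the convex hull of the symmetric set
\[
V:=\{\pm R\vi_j,\ \pm iR\vi_j:\ 1\le j\le N\},
\]
which does not depend on $f$. In other words, $h=\EE'Y$ for some random element $Y$ of $V$. Take $n:=\lceil256\,st^{-p}\log(4/\da)\rceil$ independent copies $Y_1,\dots,Y_n$ of $Y$. By \eqref{bdd} and \eqref{Hoef}, for every $x\in\Og$,
\[
\PP'\Bigl(\Bigl|f(x)-f_0(x)-\frac1n\sum_{\ell=1}^nY_\ell(x)\Bigr|>t\Bigr)\le4\exp\Bigl(-\frac{nt^p}{256s}\Bigr)\le\da.
\]
Thus $G:=\{w+\frac1n(y_1+\dots+y_n):\ w\in W_0,\ y_\ell\in V\}$ is a randomized $(t,\da)$-net for $W$. Since $t^p<s$, we have $n\le257\,st^{-p}\log(4/\da)$, and so
\[
\log|G|\le\log|G_0|+n\log(4N)\le\tfrac12Ht^{-p}+\tfrac12Ht^{-p}.\qedhere
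\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Z}

By \eqref{Riesz}, a function $f\in\Sigma_v(\D_N)$ with $\|f\|_p=0$ vanishes identically. By homogeneity, it is enough to prove \eqref{UD} on the set $W$ in \eqref{W}. By \eqref{sup}, this set satisfies the assumptions of Theorem \ref{Tcond} with $s=Kv$.

Put $\ga:=\va/16$ and $\da:=(\ga/s)^2$, and let $M$ and $t_k$ be as in Theorem \ref{Tcond}. Then $\da\le\min\{s^{-2},\ga/s\}$ and $\ga t_k\ge\ga^2=\da s^2$. So Theorem \ref{Tnet} provides randomized $(\ga t_k,\ga/s)$-nets $G_k$ with
\begin{equation}\label{Gk}
\log|G_k|\le\frac{H}{\ga^{p+1}k},\qquad H=514\,s\log(4N)\log(4s^2/\ga^2).
\end{equation}
Since $M\le s/\ga$, the right-hand side of \eqref{mcond} is at most
\[
\frac{M\log M}{\ga}+\frac{H(1+\log M)}{\ga^{p+2}}\le C\va^{-p-2}s\log(2N)\log^2(s/\va)
\]
with an absolute constant $C$. Hence \eqref{m} implies \eqref{mcond}, and Theorem \ref{Tcond} gives Theorem \ref{T1} with $c=1/256$. \qed

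\begin{Remark}\label{R3}\rm
For $\va=\frac12$, condition \eqref{m} can be relaxed to
\[
m\ge CKv\log(2N)\log(2v)\log(2Kv).
\]
Indeed, by \eqref{sup}, $W$ lies in a union of at most $N^v$ balls of radius $s$ in normed spaces of real dimension $2v$, with the norm $\|\cdot\|_\infty$. The usual volume comparison gives a $\ga^2$-net for $W$ in this norm with at most $N^v(1+2s/\ga^2)^{2v}$ elements. Use it as $G_k$ for all $k\le K$. These indices contribute at most $Cs\log(2Ns)$ to $\sum_k\log|G_k|$. For the other indices, use \eqref{Gk} and $\sum_{K<k\le M}1/k\le1+\log(32v)$. The remaining term $M\log M$ is at most $Cs\log(2s)$.
\end{Remark}

\begin{Remark}\rm
We used \eqref{Riesz} only for vectors with at most $2v$ nonzero entries. The same doubling of sparsity occurs in \cite[Lemma 3.1]{DT1}. We do not address the variant with $v$ in place of $2v$ that is mentioned in \cite[Remark 1.3]{DT2}.
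\end{Remark}

\section{Proof of the conditional theorem}\label{C}

\begin{proof}[Proof of Theorem \ref{Tcond}]
Let $\mu_m(A):=\frac1m\sum_{j=1}^m\chi_A(\xi^j)$ be the empirical measure, where $\chi_A$ is the indicator of a measurable set $A\subset\Og$. For $\theta=\pm\ga$ we have $e^\theta-1\le\theta+\theta^2$, and so
\[
\EE\,e^{\theta m\mu_m(A)}=\bigl(1+(e^\theta-1)\mu(A)\bigr)^m\le e^{(\theta+\theta^2)m\mu(A)}.
\]
Markov's inequality now gives the Chernoff bound
\[
\PP\bigl(|\mu_m(A)-\mu(A)|>\ga\mu(A)+\eta\bigr)\le2e^{-\ga m\eta},\qquad\eta>0.
\]
We apply it to the sets $A_k(g):=\{x:\ |g(x)|>t_k\}$, $g\in G_k$, with
\[
\eta_k:=\frac{\log(M|G_k|)}{\ga m}+\frac\ga s.
\]
Note that $\sum_{k=1}^M\eta_k\le2$ by \eqref{mcond}. By the union bound, with probability at least $1-2e^{-\ga^2m/s}$,
\begin{equation}\label{good}
|\mu_m(A_k(g))-\mu(A_k(g))|\le\ga\mu(A_k(g))+\eta_k,\quad 1\le k\le M,\ g\in G_k.
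\end{equation}
From now on, fix points $\xi^1,\dots,\xi^m$ for which \eqref{good} holds.

Let $f\in W$, and let $g_k$ be the random element of $G_k$ associated with $f$. Define
\[
F(x):=\ga\sum_{k=1}^M\PP'\bigl(|g_k(x)|>t_k\bigr)=\ga\sum_{k=1}^M\EE'\chi_{A_k(g_k)}(x).
\]
Averaging \eqref{good} over $g_k$ and summing over $k$, we obtain
\begin{equation}\label{Fint}
\Bigl|\int F\,d\mu_m-\int F\,d\mu\Bigr|\le\ga\int F\,d\mu+2\ga.
\end{equation}

Next we compare $F$ with $|f|^p$ at an arbitrary point $x\in\Og$. By the definition of a randomized $(\ga t_k,\ga/s)$-net,
\[
\chi_{\{|f|>(1+\ga)t_k\}}(x)-\frac\ga s\le\PP'\bigl(|g_k(x)|>t_k\bigr)\le\chi_{\{|f|>(1-\ga)t_k\}}(x)+\frac\ga s.
\]
Multiply by $\ga$ and sum over $k$, recalling that $t_k^p=k\ga$ and $M\ga\le s$. The quantity $\ga\,|\{1\le k\le M:\ k\ga<y\}|$ is at most $y$ for all $y\ge0$, and it is at least $y-\ga$ for $0\le y\le s$. Since $|f(x)|^p\le s$, this gives
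\[
(1+\ga)^{-p}|f(x)|^p-2\ga\le F(x)\le(1-\ga)^{-p}|f(x)|^p+\ga.
\]
As $p\le2$ and $\ga\le\frac1{32}$, it follows that
\begin{equation}\label{Fpt}
\bigl|F(x)-|f(x)|^p\bigr|\le3\ga|f(x)|^p+2\ga,\qquad\forall x\in\Og.
\end{equation}

Put $S:=\frac1m\sum_{j=1}^m|f(\xi^j)|^p$. Integrating \eqref{Fpt} against $\mu_m$ and against $\mu$, we get
\[
\Bigl|S-\int F\,d\mu_m\Bigr|\le3\ga S+2\ga,\qquad\Bigl|\int F\,d\mu-1\Bigr|\le5\ga.
\]
In particular $\int F\,d\mu\le2$, so the right-hand side of \eqref{Fint} is at most $4\ga$. Adding the three estimates, we find
\[
|S-1|\le3\ga S+11\ga\le3\ga|S-1|+14\ga.
\]
Hence $|S-1|\le14\ga/(1-3\ga)\le16\ga$.
\end{proof}

\end{document}
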